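\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MNN}{\mathbb{M}^{N{\times}N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\title[A short proof of attainment for nematic elastomers]
{A short proof of the attainment theorems for nematic elastomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostiniani, Dal Maso, and DeSimone showed that Ogden-type energies for
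incompressible nematic elastomers, as well as their geometrically linear
counterpart, attain the value zero under a large class of Dirichlet conditions.
We give a short and self-contained proof of both results.
A smooth twist, supported in a thin ellipsoid, is composed with the deformation
in the nonlinear model and added to the displacement in the linear one.
No lamination hulls, in-approximations, or piecewise affine approximations are used,
and the datum need only be Lipschitz and of class $C^1$ on an open set of full measure.
\end{abstract}

\keywords{Nematic elastomers, convex integration, incompressibility, twist maps}
\subjclass[2020]{74G65, 74B20, 35R70, 76A15}

\maketitle


\section{Introduction}

In a nematic elastomer, the alignment of rod-like molecules stretches the
surrounding polymer network along a direction that is free to vary from point to point.
The material therefore has a continuum of stress-free states, and it can mix them to
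match an imposed deformation. A class of stored energies describing this behaviour is
\begin{equation*}
W(F):=\sum_{i=1}^L\frac{c_i}{\gamma_i}
\bigg[\sum_{j=1}^3\Big(\frac{\lambda_j(F)}{\mathsf e_j}\Big)^{\gamma_i}-3\bigg],
\qquad\det F=1.
\end{equation*}
Here $\lambda_1(F)\le\lambda_2(F)\le\lambda_3(F)$ are the singular values of $F$,
and the constants satisfy $c_i>0$, $\gamma_i\ge2$,
$0<\mathsf e_1\le\mathsf e_2\le\mathsf e_3$, $\mathsf e_1<\mathsf e_3$, and
$\mathsf e_1\mathsf e_2\mathsf e_3=1$. The density $W$ is nonnegative, with zero set
\begin{equation*}
K:=\{F:\det F=1,\ \lambda_j(F)=\mathsf e_j\ \text{ for }j=1,2,3\}.
\end{equation*}
In the geometrically linear theory $W$ is replaced by
\begin{equation*}
V(E):=\min_{n\in S^2}\big|E-\tfrac12(3n\otimes n-I)\big|^2,
\end{equation*}
evaluated at the strain $E=e(u):=\sym\na u$ of a divergence-free displacement $u$.
This density vanishes when the eigenvalues of $E$ are $-\frac12,-\frac12,1$.

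The attainment theorems of Agostiniani, Dal Maso, and DeSimone \cite{ADD} concern
a bounded Lipschitz domain $\Om$ and the problems
\begin{align}
W(\na y)&=0\quad\text{a.e.~in }\Om,& y&=v\quad\text{on }\pa\Om,\label{pb_nonlin}\\
V(e(u))&=0\quad\text{a.e.~in }\Om,& u&=w\quad\text{on }\pa\Om.\label{pb_lin}
\end{align}
The datum is either piecewise affine and Lipschitz, or of class
$C^{1,\alpha}(\overline\Om;\R^3)$. By \cite[Theorem 3.2]{ADD}, problem
\eqref{pb_nonlin} has Lipschitz solutions, arbitrarily close to $v$ in the uniform norm,
if $\det\na v=1$ and the singular values of $\na v$ stay in a compact subset of
$(\mathsf e_1,\mathsf e_3)$. By \cite[Theorem 3.7]{ADD}, the same is true of
\eqref{pb_lin} if $\divv w=0$ and the eigenvalues of $e(w)$ stay in a compact subset of
$(-\frac12,1)$. A planar version is \cite[Theorem 3.6]{ADD}.
These three statements are contained in Theorems \ref{thm_nonlin} and \ref{thm_lin} below,
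which require neither H\"older continuity of the gradient nor uniformity in the
strict inequalities.

The proofs in \cite{ADD} follow the theory of convex integration with constraints due to
M\"uller and \v Sver\'ak \cite{MS}. They use a piecewise affine building block,
several nested iterations, and in-approximations of the wells, based on the
laminates found in \cite{DD} and \cite{Ce}. Smooth data must first be approximated by
piecewise affine maps with the same constraint, and this rests on H\"older estimates for
the Jacobian or the divergence equation. Parts of this scheme can be shortened by known
methods. Explicit piecewise affine building blocks are given in \cite{CT,Co,Po}.
The Baire category method has been adapted to the constraints of elasticity in \cite{DT},
and in the form given by Kirchheim \cite{Ki} it does without in-approximations.
Combining \cite{Ki} with these building blocks gives the shortest earlier route known to us.
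It still takes place among piecewise affine maps, so it needs the
approximation theorem for smooth data. For \eqref{pb_lin} it also needs a separate bound
on the skew part of the gradient, which the energy does not control
(see \cite{ADD} and \cite{RZZ} for such bounds).

Our proof never passes through piecewise affine maps. We precompose the current
deformation with a volume-preserving twist of a small, thin ellipsoid. This keeps the
determinant equal to one, and it moves the gradient almost along a prescribed rank-one
segment. It then suffices to find one such segment through each admissible matrix and to
run one iteration. For the linear model we add the velocity field of the twist instead,
and the triangle inequality keeps the skew part bounded.
Apart from textbook calculus and linear algebra, the only tool is Vitali's covering theorem.

Several of these ingredients have a history. Flows of divergence-free fields are used in
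\cite{MS} to keep the determinant fixed, and composition replaces addition in the
relaxation theory of Conti and Dolzmann \cite{CD}. Twists give the explicit planar solution
of \cite[Theorem 2.1]{ADD}; see also \cite{CDRZZ}. Anisotropic rescaling of a fixed
building block is the device of \cite{CT,Co,Po}. The criterion by rank-one segments and the
passage from controlled weak convergence to strong convergence are standard; see
\cite{Ki,DS,Sz}. The shears in Subsection \ref{sub_nonlin} are of the kind used in \cite{DD}.
What we contribute is the use of the rescaled twist directly on $C^1$ maps, for both
constraints at once, and the bounded set \eqref{U_lin} for the linear problem.

Section \ref{sec_twist} contains the twist construction. In Section \ref{sec_appl} we state
a general criterion and deduce the attainment theorems from it.
The criterion is proved in Section \ref{sec_app}.


\section{An explicit perturbation}\label{sec_twist}

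Let $N\ge2$. We equip the space $\MNN$ of real $N{\times}N$ matrices with the Euclidean
product $A\cdot B$ and norm $|A|$, and write $\sym A$ and $\skw A$ for the symmetric and
skew parts of $A$. Throughout the paper $\cM$ is one of the two sets
\[
\Sigma:=\{F\in\MNN:\det F=1\},\qquad\MNN_0:=\{F\in\MNN:\tr F=0\}.
\]
Let $B_1$ be the open unit ball of $\R^N$. We fix a nonzero radial function
$h\in C_c^\infty(B_1)$, multiplied by a constant so that $g:=\pa_1(x_1h)$ satisfies
$\max|g|=1$, and we set
\[
\kappa:=\frac1{2|B_1|}\int_{B_1}|g|\,dx>0.
\]

\begin{lemma}\label{twist}
Let $U$ be open in $\cM$, and let $H$ be a matrix of rank one such that $F+tH\in U$ for
$|t|\le1$. Let $y$ be of class $C^1$ near $x_0$, with $\na y\in\cM$ and $\na y(x_0)=F$.
Then there is a closed ellipsoid $E$, centred at the origin, with the following property.
For all small $r>0$ there is a $C^1$ map $z_r$ on $E_r:=x_0+rE$, equal to $y$ near
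$\pa E_r$, such that
\begin{equation}\label{twist_concl}
\na z_r\in U\ \text{ in }E_r,\qquad
\int_{E_r}|\na z_r-\na y|\,dx\ge\kappa|H||E_r|,
\end{equation}
and $\sup_{E_r}|z_r-y|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Set $P:=F^{-1}H$ if $\cM=\Sigma$, and $P:=H$ if $\cM=\MNN_0$. The matrix $P$ has rank one
and trace zero; in the first case this is because $1=\det(I+P)=1+\tr P$.
Hence $P=s\,b_2\otimes b_1$ for some $s>0$ and some orthonormal basis $b_1,\dots,b_N$.
We use coordinates in this basis.

Let $Jx:=(-x_2,x_1,0,\dots,0)$, and consider the vector field and the twist
\[
\psi(x):=h(x)Jx,\qquad\Psi_\tau(x):=e^{\tau h(x)J}x.
\]
Note that $|\Psi_\tau(x)|=|x|$ and
\[
\na\Psi_\tau=e^{\tau hJ}(I+\tau Jx\otimes\na h)=I+\tau\na\psi+O(\tau^2),
\]
uniformly in $x$. Since $h$ is radial, we have $Jx\cdot\na h=0$, and therefore
$\divv\psi=0$ and $\det\na\Psi_\tau=1$.

For $0<\delta<1$ put $D:=\diag(1,\delta,\dots,\delta)$, $E:=D^{-1}\overline{B_1}$, and
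\[
\varphi(\xi):=s\delta D^{-1}\psi(D\xi),\qquad\Phi(\xi):=D^{-1}\Psi_{s\delta}(D\xi).
\]
Then $\divv\varphi=0$, $\det\na\Phi=1$, and $\Phi(E)\subseteq E$. Near $\pa E$ we have
$\varphi(\xi)=0$ and $\Phi(\xi)=\xi$. The operation $M\mapsto\delta D^{-1}MD$ preserves the
entries $M_{i1}$ with $i\ge2$, and multiplies all the others by $\delta$ or $\delta^2$.
As $\pa_1\psi_2=g$ and $\psi_i=0$ for $i\ge3$, it follows that
\begin{equation}\label{squeeze}
\na\varphi(\xi)=g(D\xi)P+O(\delta),\qquad\na\Phi(\xi)=I+g(D\xi)P+O(\delta),
\end{equation}
uniformly in $\xi$. For $\xi\in E$ and small $r$, define
\[
z_r(x_0+r\xi):=
\begin{cases}
y(x_0+r\Phi(\xi))&\text{if }\cM=\Sigma,\\
y(x_0+r\xi)+r\varphi(\xi)&\text{if }\cM=\MNN_0.
\end{cases}
\]
In both cases $\na z_r\in\cM$, $z_r=y$ near $\pa E_r$, and $\sup_{E_r}|z_r-y|\to0$.

Choose $0<\eta\le\kappa|H|/2$ so that $U$ contains every matrix of $\cM$ within distance
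$\eta$ of the segment $[F-H,F+H]$. As $r\to0$, the matrices $\na z_r(x_0+r\xi)$ converge
uniformly on $E$ to $F\na\Phi(\xi)$ in the first case, and to $F+\na\varphi(\xi)$ in the
second. By \eqref{squeeze}, both limits are $F+g(D\xi)H+O(\delta)$. We can thus fix
$\delta$ so that, for all small $r$ and all $\xi\in E$,
\[
|\na z_r(x_0+r\xi)-F-g(D\xi)H|<\eta,\qquad|\na y(x_0+r\xi)-F|<\eta.
\]
Since $|g|\le1$, the first inequality gives $\na z_r\in U$. Together, they show that the
mean of $|\na z_r-\na y|$ over $E_r$ is at least $2\kappa|H|-2\eta\ge\kappa|H|$.
\end{proof}

To apply many twists at once we need the following form of Vitali's theorem
\cite[Chapter IV, Theorem 3.1]{Sa}.

\begin{theorem}[Vitali]\label{Vitali}
Let $G\subset\R^N$ be bounded and open, and let $\mathscr E$ be a family of closed
ellipsoids in $G$. Assume that for each $x\in G$ there is an ellipsoid $E^x$, centred at the
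origin, such that $x+rE^x\in\mathscr E$ for all small $r>0$. Then $G$ can be covered, up to a
set of arbitrarily small measure, by finitely many disjoint members of $\mathscr E$.
\end{theorem}

No uniform bound on the shape of $E^x$ is required. Indeed, the version with such a bound
applies to the set $G_k$ of points where the ratio between the axes of $E^x$ is at most $k$,
and the outer measure of $G_k$ increases to $|G|$.


\section{Application to nematic elastomers}\label{sec_appl}

From now on $\Om$ is a bounded open subset of $\R^N$. Lipschitz maps on $\Om$ are
identified with their continuous extensions to $\overline\Om$.

\begin{defi}
A map $v:\Om\to\R^N$ is an {\rm admissible datum} if it is Lipschitz, and is of class $C^1$
on an open subset of $\Om$ of full measure.
\end{defi}

A Lipschitz map that is affine on each of countably many open sets covering almost all of
$\Om$ is admissible. So is every map in $C^1(\overline\Om;\R^N)$, when $\Om$ is a Lipschitz
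domain. Both classes of data considered in \cite{ADD} are therefore included.

The following criterion is proved in Section \ref{sec_app}.

\begin{theorem}\label{criterion}
Let $U$ be bounded and open in $\cM$, and let $d:\overline U\to[0,\infty)$ be continuous.
Assume that for every $F\in U$ there is a matrix $H$ of rank one with
\begin{equation}\label{segment}
|H|\ge d(F),\qquad F+tH\in U\quad\text{for }|t|\le1.
\end{equation}
Let $v$ be an admissible datum with $\na v\in U$ a.e.~in $\Om$, and let $\ep>0$.
Then there is a Lipschitz map $y:\Om\to\R^N$ such that
\[
\na y\in\{F\in\overline U:d(F)=0\}\ \text{ a.e.~in }\Om,\qquad
y=v\ \text{ on }\pa\Om,\qquad\|y-v\|_\infty\le\ep.
\]
\end{theorem}


\subsection{The nonlinear case}\label{sub_nonlin}

Here $N=3$ and $\cM=\Sigma$.

\begin{theorem}\label{thm_nonlin}
Let $v$ be an admissible datum such that
\[
\det\na v=1,\qquad\lambda_1(\na v)>\mathsf e_1,\qquad\lambda_3(\na v)<\mathsf e_3
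\qquad\text{a.e.~in }\Om.
\]
For every $\ep>0$, problem \eqref{pb_nonlin} has a Lipschitz solution $y$ with
$\|y-v\|_\infty\le\ep$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{criterion} to
\[
U:=\{F\in\Sigma:\mathsf e_1<\lambda_1(F),\ \lambda_3(F)<\mathsf e_3\}.
\]
Let $2d(F)$ be the median of the three numbers
$\min\{\lambda_i(F)-\mathsf e_1,\ \mathsf e_3-\lambda_i(F)\}$, $i=1,2,3$.
The function $d$ is continuous on $\overline U$ and positive on $U$.

Given $F\in U$, write $F=\sum_k\lambda_k\,q_k\otimes p_k$ with orthonormal bases $(p_k)$ and
$(q_k)$. There are indices $i\ne j$ such that $\lambda_i$ and $\lambda_j$ lie in
$[\mathsf e_1+2d(F),\mathsf e_3-2d(F)]$. Take $H:=d(F)\,q_i\otimes p_j$.
In these bases, adding $tH$ to $F$ only replaces the block $\diag(\lambda_i,\lambda_j)$ by
\[
\begin{pmatrix}\lambda_i&t\,d(F)\\0&\lambda_j\end{pmatrix}.
\]
The determinant and the remaining singular value do not change, and for $|t|\le1$ the
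singular values of the block move by at most $d(F)$. This proves \eqref{segment}.

It remains to show that $F\in K$ if $F\in\overline U$ and $d(F)=0$. In this case two
singular values of $F$ belong to $\{\mathsf e_1,\mathsf e_3\}$, and the third is determined
by $\det F=\mathsf e_1\mathsf e_2\mathsf e_3$. If the two are different, the third is
$\mathsf e_2$. If both equal $\mathsf e_1$, the third is
$\mathsf e_2\mathsf e_3/\mathsf e_1\le\mathsf e_3$, which forces $\mathsf e_2=\mathsf e_1$.
If both equal $\mathsf e_3$, the third is $\mathsf e_1\mathsf e_2/\mathsf e_3\ge\mathsf e_1$,
which forces $\mathsf e_2=\mathsf e_3$. In each case $F\in K$.
\end{proof}


\subsection{The geometrically linear case}

Now $\cM=\MNN_0$, and the dimension $N\ge2$ is arbitrary. We write
$\mu_1(A)\le\dots\le\mu_N(A)$ for the eigenvalues of $\sym A$.

\begin{theorem}\label{thm_lin}
Let $\beta>0$, and let $w$ be an admissible datum such that
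\[
\divv w=0,\qquad\mu_1(\na w)>-\beta\qquad\text{a.e.~in }\Om.
\]
For every $\ep>0$ there is a Lipschitz map $u$, with $u=w$ on $\pa\Om$ and
$\|u-w\|_\infty\le\ep$, such that
\[
e(u)\in\{\beta(N\,n\otimes n-I):n\in S^{N-1}\}\quad\text{a.e.~in }\Om.
\]
\end{theorem}

For $N=3$ and $\beta=\frac12$ the map $u$ solves \eqref{pb_lin}, and we obtain
\cite[Theorem 3.7]{ADD}. For $N=2$ and $\beta=\frac34$ the inequality on $\mu_1$ reads
$|e(w)|<3/(2\sqrt2)$, and we obtain \cite[Theorem 3.6]{ADD}.

\begin{proof}
Put $\omega(A):=|\skw A|/\sqrt2$ and fix $m>\max\{\beta,\|\na w\|_\infty\}$.
We apply Theorem \ref{criterion} to
\begin{equation}\label{U_lin}
U:=\{A\in\MNN_0:\mu_1(A)>-\beta,\ \ \omega(A)-\mu_N(A)<m\}
\end{equation}
and $d(A):=\mu_{N-1}(A)+\beta$. Since the trace vanishes, $0\le\mu_N(A)<(N-1)\beta$ whenever
$\mu_1(A)>-\beta$. Hence $U$ is bounded and $\na w\in U$ a.e.~in $\Om$.
If $A\in\overline U$ and $d(A)=0$, then the eigenvalues of $\sym A$ are
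$-\beta,\dots,-\beta,(N-1)\beta$, as required. So only \eqref{segment} has to be checked.

Fix $A\in U$. Write $\omega,\mu_i,d$ for the values at $A$, and set
$\rho:=(\mu_N-\mu_{N-1})/2$. Let $q,p$ be orthonormal eigenvectors of $\sym A$ for
$\mu_N,\mu_{N-1}$. By the Cauchy--Schwarz inequality there is an angle $\theta$ such that
\[
\skw A\cdot(p\otimes q-q\otimes p)=2\omega\cos\theta.
\]
Let $P$ vanish on $\{q,p\}^\perp$ and act on the plane with basis $(q,p)$ as
\[
\begin{pmatrix}\cos\theta&\sin\theta-1\\ \sin\theta+1&-\cos\theta\end{pmatrix}.
\]
Then $P$ has rank one, $\tr P=0$, $|P|=2$, and $\skw P=p\otimes q-q\otimes p$.
By the choice of $\theta$,
\[
\omega(A+tP)=(\omega^2+2t\omega\cos\theta+t^2)^{1/2}=|\omega+te^{i\theta}|.
\]
The eigenvalues of $\sym(A+tP)$ are $\mu_1,\dots,\mu_{N-2}$ together with
\[
\mu_N-\rho\pm|\rho+te^{i\theta}|.
\]
The last two are at least $\mu_{N-1}-|t|$, so $\mu_1(A+tP)>-\beta$ for $|t|\le d/2$.
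Moreover, the triangle inequality gives
\begin{align*}
\omega(A+tP)-\mu_N(A+tP)
&\le|\omega+te^{i\theta}|-|\rho+te^{i\theta}|+\rho-\mu_N\\
&\le|\omega-\rho|+\rho-\mu_N
=\max\{\omega-\mu_N,\,-\omega-\mu_{N-1}\}<m,
\end{align*}
because $A\in U$ and $-\mu_{N-1}<\beta<m$. Thus \eqref{segment} holds with $H:=\frac d2P$.
\end{proof}


\section{Appendix}\label{sec_app}

We now prove Theorem \ref{criterion}, and assume its hypotheses throughout this section.
On an open set where $v$ is $C^1$, the constraint $\na v\in\cM$ holds everywhere by
continuity, and so the condition $\na v\in U$ is open. Hence there is an open set
$G\subseteq\Om$ of full measure on which $v$ is $C^1$ and $\na v\in U$. Define
\[
X:=\{y\in v+C^1_c(G;\R^N):\na y\in U\text{ in }G\}.
\]
For $y\in X$, the map $y-v$, extended by zero to $\R^N$, has Lipschitz constant at most
$\diam U$. Consequently, if $y_k\in X$ and $y_k\to y$ uniformly, then $y$ is Lipschitz,
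$y=v$ on $\pa\Om$, and $\na y_k\rightharpoonup\na y$ weakly in $L^2(\Om)$.

\begin{lemma}\label{step}
For every $y\in X$ and $\sigma>0$ there is $z\in X$ such that
\[
\|z-y\|_\infty\le\sigma,\qquad
\int_\Om|\na z-\na y|\,dx\ge\frac\kappa4\int_\Om d(\na y)\,dx.
\]
\end{lemma}

\begin{proof}
At each $x_0\in G$ apply Lemma \ref{twist}, with $F=\na y(x_0)$ and $H$ as in
\eqref{segment}. For all small $r$ we have $E_r\subset G$, $|z_r-y|\le\sigma$, and, by
continuity, $d(\na y)\le2|H|$ in $E_r$. Then \eqref{twist_concl} gives
\[
\int_{E_r}|\na z_r-\na y|\,dx\ge\frac\kappa2\int_{E_r}d(\na y)\,dx.
\]
By Theorem \ref{Vitali}, finitely many disjoint ellipsoids of this kind carry at least half
of $\int_\Om d(\na y)\,dx$. Let $z$ be the corresponding map $z_r$ on each of them, and let
$z:=y$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Om;\MNN)$. Starting from
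$y_0:=v$, we choose $y_{k+1}\in X$ inductively so that
\begin{gather}
\|y_{k+1}-y_k\|_\infty\le2^{-k-1}\ep,\label{it1}\\
|\langle\na y_{k+1}-\na y_k,\na y_j\rangle|\le2^{-k}\qquad\text{for }j=0,\dots,k,\label{it2}\\
\int_\Om d(\na y_k)\,dx\le\frac4\kappa\int_\Om|\na y_{k+1}-\na y_k|\,dx.\label{it3}
\end{gather}
Lemma \ref{step} provides such a map if $\sigma$ is small enough. In particular,
\eqref{it2} can be achieved because uniform convergence in $X$ implies weak convergence of
the gradients.

By \eqref{it1}, the maps $y_k$ converge uniformly to some $y$ with $\|y-v\|_\infty\le\ep$.
As noted above, $y$ is Lipschitz, $y=v$ on $\pa\Om$, and $\na y_k\rightharpoonup\na y$.
Summing \eqref{it2} over $k\ge j$, we find
$|\langle\na y-\na y_j,\na y_j\rangle|\le2^{1-j}$. Therefore
\[
\|\na y-\na y_j\|_{L^2}^2\le\langle\na y-\na y_j,\na y\rangle+2^{1-j}\longrightarrow0.
\]
Thus the right-hand side of \eqref{it3} tends to zero, and a subsequence of $\na y_k$
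converges to $\na y$ a.e.~in $\Om$. It follows that $\na y\in\overline U$ a.e.~and, by
dominated convergence, that $\int_\Om d(\na y)\,dx=0$.
\end{proof}


\end{document}
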